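\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Gravitational-Wave Spectrum of the Sun without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current prediction for the thermal gravitational waves (GWs) of the Sun postulates how the hydrodynamic and collisional regimes join, and models screening by a Yukawa potential. We replace both prescriptions by calculations. The spectrum rises in two steps, one due to ions and one to electrons, each subject to two-sided bounds. The postulated interpolation violates a sum rule and is too high by an order of magnitude near $10^{14}$\,Hz. At higher frequencies we obtain the dynamically screened emission from an exact identity for the stress tensor. The leading screening correction to the power follows in closed form, and the Yukawa model overstates it by a factor $155/88$. For a non-degenerate hydrogen--helium Sun in the Born approximation, the GW luminosity is $9\times10^{7}$\,W, compared with the accepted $1.3\times10^{8}$\,W.
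\end{abstract}

\maketitle

\textbf{Introduction.} Searches for high-frequency gravitational waves (GWs) have a guaranteed Standard Model background in the thermal emission of the Sun. Weinberg~\cite{Weinberg} estimated it from soft bremsstrahlung, and Gould~\cite{Gould} calculated the unscreened rates (see also~\cite{Steane1}). The most complete prediction is due to Garc\'ia-Cely and Ringwald~\cite{GCR}, and it remains the one in use~\cite{recent}. They added photoproduction and hydrodynamic fluctuations, and reported a total power of $1.3\times10^8$\,W.

Two ingredients of that prediction were assumed. First, the hydrodynamic and bremsstrahlung spectra were joined by a postulated law, $\omega^2/(\omega^2+\omega_0^2)$. A single turnover of this kind appears in models with one relaxation time~\cite{Baym,Blas}. Second, bremsstrahlung was screened by a static Yukawa potential. With the same potential, Steane~\cite{Steane2} estimated only $41\pm10$\,MW for bremsstrahlung, less than half the value in Ref.~\cite{GCR}.

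Here we remove both assumptions. Our result for the whole thermal spectrum is Eq.~\eqref{eq:complete}. It lies an order of magnitude below the interpolation in the middle of the transition regime, and it gives the luminosity in Eq.~\eqref{eq:lum}.

We draw on two lines of earlier work. One is the transport theory of plasmas~\cite{Braginskii,HS}. The other is the factorization of stress fluctuations into two-point functions. Gal'tsov, Grats and Melkumova~\cite{GGM} treated GWs from a classical plasma through such correlation functions, and Nifos\`i, Conti and Tosi~\cite{NCT} applied the factorization to the viscosity of the zero-temperature electron gas. The Sun requires a version with several species, finite temperature and quantum recoil.

After describing the plasma, we treat low and high frequencies in turn, and then assemble the spectrum. The Supplemental Material contains the longer derivations. We use Heaviside units with $\hbar=c=1$, and write $m$ for the electron mass and $\int_{\bf q}=\int\dd^3q/(2\pi)^3$.

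\textbf{The solar plasma.} As in Ref.~\cite{GCR}, the plasma consists of non-relativistic Maxwellian electrons, protons and helium nuclei. A species $a$ with charge $e_a=Z_ae$ has screening scale $\kappa_a^2=n_ae_a^2/T$. The label $i$ denotes both ion species together, so that
\begin{equation}
\kappa^2=\kappa_e^2+\kappa_i^2\,,\qquad \omega_{\rm Pl}^2=\kappa_e^2T/m\,.
\end{equation}
At the center, $T=1.35$\,keV, $\kappa_e=5.6$\,keV, $\kappa=8.9$\,keV and $\omega_{\rm Pl}=0.29$\,keV. All numbers below are evaluated by hand from the printed formulas, using the rounded solar profile in Table~\ref{tab:sun}.

Apart from photoproduction, the emission is quadrupolar, and its source is the shear stress
\begin{equation}
\Pi=\sum_k\frac{p_{kx}p_{ky}}{m_k}-\int\dd^3x\,E_xE_y\,,
\label{eq:Pi}
\end{equation}
where $\bf E$ is the Coulomb field. A transition radiates the power $\frac25G\omega^6|D_{jk}|^2$, where the traceless mass quadrupole obeys $\ddot D_{jk}=2\Pi_{jk}$. By isotropy, the sum over components is ten times the $xy$ term. The emissivity $Q=\dd P/\dd\omega\,\dd V$ is therefore
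\begin{align}
Q(\omega)&=\frac{8G}{\pi V}\int\dd t\,e^{-i\omega t}\langle\dot\Pi(t)\dot\Pi(0)\rangle\nonumber\\
&=\frac{16G}{\pi}\frac{\omega^3\,\eta(\omega)}{e^{\omega/T}-1}\,.
\label{eq:kubo}
\end{align}
The second line is the Kubo formula for the real part $\eta(\omega)$ of the shear viscosity. At low frequency it reduces to the hydrodynamic rate of Ref.~\cite{GL}.

\textbf{GWs in the hydrodynamic and transition regimes.} For $\omega\ll\omega_{\rm Pl}$, stress fluctuations relax under the linearized collision operator. This operator is symmetric and positive, so the viscosity is a superposition of Lorentzians,
\begin{equation}
\eta(\omega)=nT\left\langle\frac{\gamma}{\gamma^2+\omega^2}\right\rangle ,
\label{eq:mix}
\end{equation}
where $n$ is the total density and the brackets denote a probability distribution of relaxation rates $\gamma$. The hydrodynamic limit is $\eta(0)=nT\langle1/\gamma\rangle$. The soft-bremsstrahlung limit is $\omega^2\eta\to A\equiv nT\langle\gamma\rangle$.

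These two limits constrain all intermediate frequencies. With $R=A\,\eta(0)/(nT)^2\geq1$,
\begin{equation}
\frac1R\,\frac{A}{\omega^2+A/\eta(0)}\leq\eta(\omega)\leq\frac{A}{\omega^2+A/\eta(0)}\,.
\label{eq:bounds}
\end{equation}
Both sides follow from Jensen's inequality. For the lower bound, write the Lorentzian as the convex function $1/x$ with $x=\gamma+\omega^2/\gamma$. For the upper bound, write it as the concave function $xy/(x+y)$ with $x=1/\gamma$ and $y=\gamma/\omega^2$.

The interpolation of Ref.~\cite{GCR}, matched to the two limits, is thus an upper bound. It is attained only if there is a single relaxation rate. Moreover, Eq.~\eqref{eq:mix} implies the shear sum rule $\int_0^\infty\eta\,\dd\omega=\pi nT/2$ (for a related limit on ordinary materials, see~\cite{Mohsenvand}). The interpolation carries $\sqrt R$ times this weight, and $\sqrt R=3.8$ at the solar center.

\emph{Two steps.} Up to corrections of order $\sqrt{m/m_p}$, electron and ion stresses relax independently. Hence $\eta=\eta_e+\eta_i$, and Eq.~\eqref{eq:bounds} holds separately for $s=e,i$, with its own $n_s$, $A_s$ and $R_s$. The separate bounds are tight, because $R_e\simeq1.6$ and $R_i\simeq1.2$--$1.3$. The mean rates $\nu_s=A_s/n_sT$ differ widely: at the center, $\nu_e=9.1$\,eV and $\nu_i=0.21$\,eV.

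Within the bounds, the standard approximation with two Sonine polynomials leads to
\begin{equation}
\eta_s(\omega)\simeq n_sT\,{\rm Re}\left[\nu_s-i\omega-\frac{\nu_s(1-1/R_s)}{1-i\omega/\lambda_s\nu_s}\right]^{-1},
\label{eq:closed}
\end{equation}
with $\lambda_e=1.22$ and $\lambda_i=0.99$ at the center. Table~\ref{tab:ratio} compares this with the interpolation.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$\omega$ [eV]&0.05&0.2&0.5&1.4&4&10&30\\\hline
Eq.~\eqref{eq:closed}&0.0011&0.0080&0.018&0.050&0.18&0.43&0.82\\
Interpolation&0.0013&0.020&0.11&0.50&0.89&0.98&1.00\\
Ratio&1.1&2.5&6.3&10&4.9&2.3&1.2
\end{tabular}
\end{ruledtabular}
\caption{Emissivity at the solar center in units of the soft-bremsstrahlung plateau, $\omega^2\eta/A$. The interpolation is matched to the same two limits.}
\label{tab:ratio}
\end{table}

\emph{The whole Sun.} Define $\bar A_s=\int\dd^3r\,TA_s$ and $\bar\eta_s=\int\dd^3r\,T\eta_s(0)$. Extending Jensen's inequality over the solar volume gives
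\begin{align}
\frac{\dd P}{\dd\omega}&\leq\frac{16G}{\pi}\sum_{s=i,e}\frac{\bar A_s\,\omega^2}{\omega^2+\bar A_s/\bar\eta_s}\label{eq:twostep}\\
&\simeq\left[\frac{4.4\times10^2\,\omega^2}{\omega^2+(0.085\,{\rm eV})^2}+\frac{2.5\times10^4\,\omega^2}{\omega^2+(4.1\,{\rm eV})^2}\right]\frac{\rm W}{\rm eV}\,.\nonumber
\end{align}
Each term is saturated well below and well above its own turnover. The ions produce the initial $\omega^2$ rise and level off into a shoulder. The electrons then produce a second rise.

Let $\bar A$ and $\bar\eta$ be the sums over $s$. The interpolation turns over at $\omega_0=(\bar A/\bar\eta)^{1/2}\simeq0.64$\,eV, or $1.6\times10^{14}$\,Hz, where it equals $8G\bar A/\pi$. The sum in Eq.~\eqref{eq:twostep} is at most $\bar A_i+\omega^2\bar\eta_e$. Therefore, at $\omega_0$,
\begin{equation}
\frac{\dd P/\dd\omega}{(\dd P/\dd\omega)_{\rm interp}}\leq2\left(\frac{\bar A_i}{\bar A}+\frac{\bar\eta_e}{\bar\eta}\right)\simeq\frac1{12}\,.
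\label{eq:twelve}
\end{equation}
The two fractions, $0.017$ and $0.025$, are both of order $\sqrt{m/m_p}$, so the suppression is insensitive to the solar model. It also does not rely on the Sonine approximation: replacing the viscosities by strict variational bounds gives a ratio below $1/7$.

\textbf{GWs from screened collisions.} For $\omega\gg\nu_e$ we use the first line of Eq.~\eqref{eq:kubo}. Since $\dot{\bf p}_k=e_k{\bf E}$, the particle term of Eq.~\eqref{eq:Pi} changes at the rate $\int\dd^3x\,(E_xj_y+E_yj_x)$, where $\bf j$ is the electric current. Charge conservation fixes its longitudinal part, ${\bf j}^L=-\dot{\bf E}$. This gives the operator identity
\begin{equation}
\dot\Pi=\int\dd^3x\left[E_xj^T_y+E_yj^T_x-2\,\partial_t(E_xE_y)\right],
\label{eq:identity}
\end{equation}
which is exact for any mixture of Coulomb particles.

In a weakly coupled plasma, $\bf E$ and ${\bf j}^T$ are independent Gaussian fields at leading order, apart from electron exchange. As shown in the Supplemental Material, the emissivity is then
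\begin{align}
Q_B(\omega)={}&\frac{8G}{\pi}\int_{\bf q}\int\frac{\dd\omega'}{2\pi}\,S_E(q,\omega')\Big[\frac{8\omega^2}{15}S_E(q,\omega-\omega')\nonumber\\
&+\frac25S_T(q,\omega-\omega')\Big]+Q_x(\omega)\,.
\label{eq:ring}
\end{align}
Here $Q_x$ is the known exchange term, given in Eq.~\eqref{eq:exchange}. The field and current spectra are
\begin{gather}
S_E=\sum_a\frac{e_a^2S_a}{q^2|\epsilon(q,\omega)|^2}\,,\qquad S_T=\sum_a\frac{e_a^2T}{m_a}S_a\,,\label{eq:spectra}\\
S_a=\frac{n_a}{q}\sqrt{\frac{2\pi m_a}{T}}\exp\left[-\frac{m_a}{2Tq^2}\Big(\omega+\frac{q^2}{2m_a}\Big)^2\right],\nonumber
\end{gather}
and $\epsilon$ is the Lindhard dielectric function.

Equation~\eqref{eq:ring} needs no infrared or ultraviolet cutoff. For $\epsilon=1$ it reproduces the unscreened Born rates. The zeros of $\epsilon$ add plasmon conversion on charges and two-plasmon coalescence, which a static potential cannot describe. The limit $\omega\ll\omega_{\rm Pl}$ fixes the electron Coulomb logarithms in $A_e$, including their constant terms.

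\emph{Integrated power.} The leading effect of screening on $W=\int_0^\infty Q_B\,\dd\omega$ follows from the sum rules for $\epsilon$:
\begin{equation}
\delta W=-\frac{44}{15\pi}\,G\,\omega_{\rm Pl}^2T^2\kappa^3\,.
\label{eq:deltaW}
\end{equation}
A Yukawa potential of range $1/\kappa$ gives $155/88$ times this value, so it fails already at first order in $\kappa$.

The correction is large in the Sun, and we keep the screening factors unexpanded. With $q_T=2\sqrt{mT}$,
\begin{align}
W_{ei}&=W_0\left[\kappa_i^2-\kappa^2J(\kappa/q_T)+\kappa_e^2J(\kappa_e/q_T)\right],\nonumber\\
W_{ee}&=\frac{W_0\kappa_e^2}{\sqrt2}\left[\frac{44-3\pi^2}{16}-J(\sqrt2\kappa_e/q_T)\right],\label{eq:W}\\
W_0&=\frac{40}{9\pi^2}\,GT^3\kappa_e^2\sqrt{\frac{8T}{\pi m}}\,.\nonumber
\end{align}
The function $J$, defined in Eq.~\eqref{eq:Jdef}, has the expansion
\begin{equation}
J(a)=2.599\,a+(2.28\ln a-0.492)\,a^2-1.890\,a^3+\dots
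\label{eq:J}
\end{equation}
Equation~\eqref{eq:W} differs from the integral of Eq.~\eqref{eq:ring} at relative order $(\omega_{\rm Pl}/2T)^2\ln(2T/\omega_{\rm Pl})\simeq0.03$.

\textbf{Complete spectrum.} The two calculations overlap for $\nu_e\ll\omega\ll\omega_{\rm Pl}$, where $Q_B=16GTA_e/\pi$. Their matched form is
\begin{equation}
\frac{\dd P}{\dd\omega}=\int_{\rm Sun}\!\dd^3r\left[\frac{\omega^2(\eta_i+\eta_e)}{A_e}\,Q_B(\omega)+Q_\gamma(\omega)\right],
\label{eq:complete}
\end{equation}
where $\eta_{i,e}(\omega)$ are the kinetic viscosities. For $\omega\ll\omega_{\rm Pl}$ the first term is $16GT\omega^2\eta/\pi$. For $\omega\gg\nu_e$ it is $Q_B$, up to $A_i/A_e\simeq2\%$. The photoproduction rate $Q_\gamma$ is taken unchanged from Ref.~\cite{GCR}, where charge correlations were already included following Ref.~\cite{Raffelt}.

Integrating over the Sun, we find
\begin{equation}
P\simeq(36_{\,ei}+20_{\,ee}+33_{\,\gamma})\,{\rm MW}\simeq9\times10^7\,{\rm W}\,.
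\label{eq:lum}
\end{equation}
Two comparisons test our coarse solar profile. The photoproduction term agrees with the $25\%$ of $130$\,MW found in Ref.~\cite{GCR}. With screening switched off, bremsstrahlung gives $55+28=83$\,MW, close to Gould's $79$\,MW~\cite{Gould}.

Screening multiplies the $ei$ and $ee$ powers by $0.66$ and $0.71$, whereas the Yukawa estimates are $0.58$ and $0.45$~\cite{Steane2}. Our bremsstrahlung power, $56$\,MW, thus lies above that of Ref.~\cite{Steane2}. It lies well below the $96$\,MW implied by Ref.~\cite{GCR}. That figure exceeds even the unscreened result, so the screening model cannot explain it, and we have not identified its origin.

\textbf{Discussion and outlook.} The thermal solar spectrum can now be calculated at every frequency without an assumed shape or a model potential. The largest change is in the transition regime, where the characteristic strain falls by more than a factor of three. The cause is general: ions dominate the viscosity, while electrons dominate the bremsstrahlung. Two steps should therefore appear in other non-degenerate stellar plasmas.

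Several limitations remain. The ion Coulomb logarithms are used to logarithmic accuracy. Like Ref.~\cite{GCR}, we leave out radiative viscosity, non-thermal motions and metals. We also neglect Coulomb corrections to the Born approximation and electron degeneracy, whose expansion parameters at the center are $Z\alpha/v\simeq0.09Z$ and $n_e(2\pi/mT)^{3/2}/2\simeq0.2$. We expect these effects to change Eq.~\eqref{eq:lum} at the $10$--$20\%$ level, but have not calculated them. Since Eqs.~\eqref{eq:kubo} and~\eqref{eq:identity} hold at any coupling and degeneracy, they provide a starting point for doing so.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{table}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}

\begin{center}
\textbf{\large SUPPLEMENTAL MATERIAL}
\end{center}

\section{Frequency-dependent viscosity}

Perturb the Maxwell distributions as $f_a(1+\phi_a)$ and define $\langle\phi,\psi\rangle=T\sum_a\int\dd^3p\,f_a\phi_a^*\psi_a$. A uniform quadrupolar perturbation creates no mean field and obeys $\dot\phi=-C\phi$, where $C$ is the linearized collision operator. The graviton momentum would replace $\omega$ by $\omega-{\bf k}\cdot{\bf v}$ with $k=\omega$, which is a correction of order $v^2$ after angular averaging. The stress corresponds to $\sigma_a=m_av_xv_y/T$, with $\langle\sigma,\sigma\rangle=nT$, and
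\begin{equation}
\eta(\omega)={\rm Re}\,\langle\sigma,(C-i\omega)^{-1}\sigma\rangle\,.
\end{equation}
The spectral theorem then gives Eq.~\eqref{eq:mix} for any positive symmetric $C$.

For explicit values we use the Landau operator. With ${\bf u}={\bf v}-{\bf v}'$,
\begin{equation}
\langle\phi,C\phi\rangle=\pi\alpha^2T\sum_{a,b}Z_a^2Z_b^2L_{ab}\int\dd^3p\,\dd^3p'\,\frac{f_af_b}{u}\left|\hat{\bf u}\times\left(\partial_{\bf p}\phi_a-\partial_{{\bf p}'}\phi_b\right)\right|^2 .
\label{eq:landau}
\end{equation}
For $\phi=\sigma$, the angular average of the square is $2u^2/5T^2$. Hence
\begin{equation}
A=\frac12\sum_{a,b}A_{ab}\,,\qquad A_{ab}=\frac{8\sqrt{2\pi}}{5}\,\frac{\alpha^2Z_a^2Z_b^2n_an_bL_{ab}}{\sqrt{\mu_{ab}T}}\,,
\label{eq:Aab}
\end{equation}
where $\mu_{ab}$ is the reduced mass. The corresponding plateau $16GTA/\pi$ equals the soft rate of Ref.~\cite{GCR}. We write $A_e=A_{ei}+A_{ee}/2$, with $A_{ei}$ summed over ions, and $A_i=A-A_e$. For ion pairs we use the semi-classical logarithm $L_{ab}=\ln(T/Z_aZ_b\alpha\kappa)$. The electron logarithms are derived in Eqs.~\eqref{eq:Lei} and~\eqref{eq:Lee}.

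\textbf{Matrix elements.} Let ${\bf c}_a={\bf v}\sqrt{m_a/T}$. For each species take the orthogonal functions $\phi^0=c_xc_y$ and $\phi^1=c_xc_y(7-c^2)/2$, whose squared norms are $n_aT$ and $7n_aT/2$. For a pair $ab$, set $s^2=m_b/(m_a+m_b)$ and $t^2=1-s^2$, and substitute
\begin{equation}
{\bf c}_a=s\,{\bf g}+t\,{\bf G}\,,\qquad {\bf c}_b=-t\,{\bf g}+s\,{\bf G}\,.
\end{equation}
Then $\bf g$ and $\bf G$ are independent unit Gaussians, and the integral in Eq.~\eqref{eq:landau} is proportional to the average of $g^{-3}|{\bf g}\times\partial_{\bf g}(\phi_a+\phi_b)|^2$. The Gaussian moments give the standard matrix elements~\cite{Braginskii,HS}
\begin{equation}
C_{ak,bl}=\delta_{ab}\sum_cA_{ac}M^{kl}_{ac}+A_{ab}N^{kl}_{ab}\,,
\end{equation}
\begin{equation}
M=\begin{pmatrix}s^4+\frac53s^2t^2&\frac32s^6+\frac72s^4t^2\\[3pt]\frac32s^6+\frac72s^4t^2&\ \frac{17}4s^8+\frac{185}{12}s^6t^2+\frac{77}6s^4t^4+\frac{35}3s^2t^6\end{pmatrix},\qquad
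N=-s^2t^2\begin{pmatrix}\frac23&2t^2\\[3pt]2s^2&10s^2t^2\end{pmatrix}.
\end{equation}
For pure hydrogen these reproduce Braginskii's static viscosity coefficients, $0.96$ for ions and $0.73$ for electrons.

\textbf{Separation of electrons and ions.} The elements that connect electrons to ions, and the electron contribution to the ion block, are of order $A_em/m_p$. This is smaller than the ion block by $\sqrt{m/m_p}$, and we drop these terms.

Such an error is not amplified at any frequency. Suppose that $-\varepsilon C\leq C'-C\leq\varepsilon C$, and let $\chi=(C-i\omega)^{-1}\sigma$, so that $\eta=\langle\chi,C\chi\rangle$. Define $\chi'$ and $\eta'$ likewise. The resolvent identity and the Cauchy--Schwarz inequality give
\begin{equation}
|\eta-\eta'|\leq|\langle\chi^*,(C'-C)\chi'\rangle|\leq\varepsilon\sqrt{\frac{\eta\,\eta'}{1-\varepsilon}}\,.
\end{equation}
The same estimate controls errors in the Coulomb logarithms.

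\textbf{Electrons.} With $f=A_{ee}/2A_e$, the electron block is
\begin{equation}
A_e\begin{pmatrix}1&b\\b&d\end{pmatrix},\qquad b=\frac32-\frac{3f}4\,,\qquad d=\frac{17}4+\frac f{48}\,.
\end{equation}
Subtracting $i\omega n_eT\,{\rm diag}(1,7/2)$ and inverting gives Eq.~\eqref{eq:closed}, with $1-1/R_e=b^2/d$ and $\lambda_e=2d/7$. At the center, $f=0.30$ and $R_e=1.61$.

\textbf{Ions.} We solve the static problem $C\chi=\sigma$ in the four-dimensional proton--helium space, and then project $C$ on the span of $\sigma$ and $\chi$. This preserves $n_iT$, $A_i$ and the static viscosity. Any such two-dimensional problem has the form of Eq.~\eqref{eq:closed}, and expansion at small $\omega$ identifies
\begin{equation}
R_i=\frac{\nu_i\langle\sigma,\chi\rangle}{n_iT}\,,\qquad R_i^2\left(1+\frac{1-1/R_i}{\lambda_i}\right)=\frac{\nu_i^2\langle\chi,\chi\rangle}{n_iT}\,.
\end{equation}
At the center, $n_p/n_i=0.683$, and $pp$, $p$He and HeHe collisions supply the fractions $0.238$, $0.539$ and $0.223$ of $A_i$. In the basis $(\phi_p^0,\phi_p^1,\phi_{\rm He}^0,\phi_{\rm He}^1)$, the solution is $\nu_i\chi=(1.414,-0.351,0.976,-0.125)$. Thus $R_i=1.28$ and $\lambda_i=0.99$.

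\textbf{A bound free of truncation error.} The static viscosity is $\eta(0)=\sup_\phi|\langle\sigma,\phi\rangle|^2/\langle\phi,C\phi\rangle$. The Sonine value of $\eta_i(0)$ is therefore a lower bound. Omitting the positive $ee$ term from $C$ gives an upper bound on $\eta_e(0)$. What remains is the Lorentz gas, for which $\gamma\propto x^{-3/2}$, and $x=mv^2/2T$ is distributed as $x^{5/2}e^{-x}$. Hence
\begin{equation}
\eta_e(0)\leq\frac{\Gamma(2)\Gamma(5)}{\Gamma(7/2)^2}\frac{(n_eT)^2}{A_{ei}}=\frac{512}{75\pi}\frac{(n_eT)^2}{A_{ei}}\,.
\end{equation}
For Table~\ref{tab:sun} this gives $\bar\eta_e/\bar\eta<0.052$. The ratio in Eq.~\eqref{eq:twelve} is then below $2(0.017+0.052)<1/7$.

\section{Emission rate with dynamical screening}

\textbf{Factorization.} By Eq.~\eqref{eq:identity}, the emissivity is a four-point function of charges and currents. To organize it, split each species into $N$ distinguishable copies, each with the original density, and let $e^2\to e^2/N$. A connected $k$-point function of charges and currents then scales as $N^{1-k/2}$. At leading order only products of two-point functions survive, each summed over all rings. This is the random-phase approximation. For $q\sim\kappa$ and $\omega\gg\nu_e$, its physical expansion parameter is $\alpha\kappa/T\simeq0.05$, the inverse number of particles in a screening cloud.

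For $q\gg\kappa$, ordinary perturbation theory applies. Since $\dot\Pi$ is already of order $e^2$, the Born rate is its correlator in the free gas. This consists of the same products of two-point functions, together with the exchange of identical electrons. We therefore add the exchange term separately.

The two-point functions follow from the fluctuation--dissipation theorem:
\begin{equation}
S_E=\frac{2\,{\rm Im}(-1/\epsilon)}{e^{\omega/T}-1}\,,\qquad
\epsilon=1+\sum_a\frac{e_a^2}{q^2}\int\dd^3p\,\frac{f_a({\bf p})-f_a({\bf p}+{\bf q})}{E_{{\bf p}+{\bf q}}-E_{\bf p}-\omega-i0}\,.
\end{equation}
With $S_a=\int\dd^3p\,f_a\,2\pi\delta(\omega-E_{\bf p}+E_{{\bf p}-{\bf q}})$, this is the first expression in Eq.~\eqref{eq:spectra}. The transverse current is not screened by Coulomb rings, and by isotropy it is uncorrelated with $\bf E$. Each transverse velocity component has variance $T/m_a$, which gives $S_T$.

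The tensor structures of the two correlators are $\hat q_j\hat q_k$ and $P_{jk}=\delta_{jk}-\hat q_j\hat q_k$. The last term of Eq.~\eqref{eq:identity} has two contractions. Its angular weight and that of the first two terms are, respectively,
\begin{equation}
4\omega^2\cdot2\,\overline{\hat q_x^2\hat q_y^2}=\frac{8\omega^2}{15}\,,\qquad
\overline{\hat q_x^2P_{yy}+\hat q_y^2P_{xx}+2\hat q_x\hat q_yP_{xy}}=\frac23-\frac4{15}=\frac25\,.
\end{equation}
This establishes Eq.~\eqref{eq:ring}. The same weights occur for the electron gas~\cite{NCT}.

\textbf{Heavy ions.} On electron time scales, the ionic part of $S_E$ is concentrated at zero frequency. The Kramers--Kronig relation gives its weight as $T[1/\epsilon_e(q,0)-1/\epsilon(q,0)]$, where $\epsilon_e$ includes only electrons. Up to terms of order $\kappa_e^2/mT$, this equals $T\kappa_i^2F_{ei}/q^2$, with
\begin{equation}
F_{ei}=\frac{q^4}{(q^2+\kappa_e^2)(q^2+\kappa^2)}\,.
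\end{equation}
The electron--ion rate becomes a single integral,
\begin{equation}
Q_{ei}=\frac{4G}{\pi^3}\,e^2T\kappa_i^2\int_0^\infty\dd q\,F_{ei}\,S_e(q,\omega)\left[\frac{16\,\omega^2}{15\,q^2|\epsilon_e(q,\omega)|^2}+\frac{2T}{5m}\right].
\label{eq:Qei}
\end{equation}
The electron--electron rate is Eq.~\eqref{eq:ring} with electrons alone.

\textbf{Unscreened limit.} Set $\epsilon_e=F_{ei}=1$ and consider an electron of speed $v$, so that $T/m$ in the bracket is replaced by $v_\perp^2/2$. Let $\xi=p_f/p_i$ be the ratio of final to initial momentum, and $L=\ln[(1+\xi)/(1-\xi)]$. Then $q$ ranges between $p_i(1\mp\xi)$, and $v_\perp^2=v^2-(\omega/q+q/2m)^2$. The two required integrals are
\begin{equation}
\int\frac{\dd q}{q}\frac{\omega^2}{q^2}=\frac{\xi v^2}{2}\,,\qquad\int\frac{\dd q}{q}\,v_\perp^2=v^2\left[\frac{1+\xi^2}{2}L-\xi\right].
\end{equation}
They give $Q_{eZ}=\frac{32}{15}G\alpha^2Z^2n_en_Z\langle v\,[3(1+\xi^2)L+10\xi]\rangle$, in agreement with Ref.~\cite{GCR}.

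The direct $ee$ rate follows by using the relative velocity and replacing $Z^2n_Z$ by $n_e/2$. The rest of the known $ee$ rate~\cite{Gould,GCR} is the exchange term,
\begin{equation}
Q_x=-\frac{16G\alpha^2n_e^2}{15m}\langle p_i\,h(\xi)\rangle\,,\qquad
h=\frac{3(1-\xi^2)^4+7(1-\xi^4)^2}{2(1+\xi^2)^3}L+\frac{6\xi(1+\xi^4)}{(1+\xi^2)^2}\,.
\label{eq:exchange}
\end{equation}
Here $p_i$ is the momentum in the center-of-mass frame, $\omega=p_i^2(1-\xi^2)/m$, and the brackets denote a thermal average.

\textbf{Soft emission.} For $\omega\ll\omega_{\rm Pl}$, screening suppresses the terms proportional to $\omega^2$. Equation~\eqref{eq:Qei} then reduces to $16GTA_{ei}/\pi$, with
\begin{equation}
L_{ei}=\int_0^\infty\frac{\dd q}{q}F_{ei}\,e^{-q^2/8mT}\simeq\frac12\left[\ln(8mT)-\gamma_E-\frac{\kappa^2\ln\kappa^2-\kappa_e^2\ln\kappa_e^2}{\kappa_i^2}\right].
\label{eq:Lei}
\end{equation}
For $ee$ collisions set $z=(\omega'/q)\sqrt{m/T}$. Where screening matters, $\epsilon_e=1+\kappa_e^2w(z)/q^2$, with
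\begin{equation}
w=1-ze^{-z^2/2}\int_0^ze^{y^2/2}\dd y+i\sqrt{\frac\pi2}\,ze^{-z^2/2}\,.
\end{equation}
The exchange value $h(1)=3$ is subtracted from a direct term $12L$, and so shifts the logarithm by $-1/4$. Thus
\begin{equation}
L_{ee}=\int\frac{\dd z\,e^{-z^2}}{\sqrt\pi}\int_0^\infty\frac{\dd q\,q^3e^{-q^2/4mT}}{|q^2+\kappa_e^2w|^2}-\frac14\simeq\frac12\left[\ln\frac{4mT}{\kappa_e^2}-\gamma_E-c_0-\frac12\right],
\label{eq:Lee}
\end{equation}
where $c_0=\pi^{-1/2}\int\dd z\,e^{-z^2}\,{\rm Im}(w\ln w)/{\rm Im}\,w\simeq0.60$. Logarithms of this type are familiar from plasma transport~\cite{WD}. At the center, $L_{ei}=1.53$ and $L_{ee}=1.40$.

\section{Total power}

\textbf{Unscreened kernel.} Consider a pair with reduced mass $\mu$. Let $y\sqrt{T/\mu}$ be its relative velocity along $\bf q$, and now set $z=q/2\sqrt{\mu T}$. Energy conservation reads $\omega/q=(y-z)\sqrt{T/\mu}$. Integrating the direct rate over $\omega>0$ gives
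\begin{equation}
W_{ab}=256\,G\alpha^2Z_a^2Z_b^2n_an_bT\sqrt{\frac T\mu}\int_0^\infty\dd z\,k(z)\,,\qquad
k(z)=\int_z^\infty\frac{\dd y\,e^{-y^2/2}}{\sqrt{2\pi}}\left[\frac{16}{15}(y-z)^2+\frac25\right],
\label{eq:kernel}
\end{equation}
with an extra factor $1/2$ for $ee$. Since $\int_0^\infty k\,\dd z=10/(9\sqrt{2\pi})$, this gives the prefactors in Eq.~\eqref{eq:W}. Exchange multiplies the direct $ee$ power by $(44-3\pi^2)/16$, because
\begin{equation}
\int_0^1\dd\xi\,2\xi\left[6(1+\xi^2)L+20\xi\right]=\frac{100}3\,,\qquad\int_0^1\dd\xi\,2\xi\,h=\frac{25\pi^2}{4}-\frac{175}3\,.
\end{equation}

\textbf{Screening.} Modes with $q\ll q_T$ have frequencies far below $T$, so their spectra are even in $\omega$. The Kramers--Kronig relation and the $f$-sum rule give
\begin{equation}
\int\frac{\dd\omega}{2\pi}S_E=\frac{T\kappa^2}{q^2+\kappa^2}\,,\qquad\int\frac{\dd\omega}{2\pi}\,\omega^2S_E=\int\frac{\dd\omega}{2\pi}S_T=T\omega_{\rm Pl}^2\,.
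\end{equation}
These moments determine the frequency integral of the convolution in Eq.~\eqref{eq:ring}, plasmons included:
\begin{equation}
\frac{\dd W}{\dd q}=8G\left(\frac{16}{15}+\frac25\right)\frac{T^2\omega_{\rm Pl}^2}{2\pi^2}\,\frac{q^2\kappa^2}{q^2+\kappa^2}\,.
\label{eq:dWdq}
\end{equation}
Subtracting the unscreened value replaces the last factor by $-\kappa^4/(q^2+\kappa^2)$. Its integral is $-\pi\kappa^3/2$, which gives Eq.~\eqref{eq:deltaW}.

The last factor of Eq.~\eqref{eq:dWdq} equals $\kappa_i^2F_{ei}+\kappa_e^2F_{ee}$, with $F_{ee}=q^2/(q^2+\kappa_e^2)$. Inserting $F_{ei}$ or $F_{ee}$ in Eq.~\eqref{eq:kernel} therefore gives an integrand that is correct both for $q\ll q_T$ and for $q\gg\kappa_e$.

The remaining error requires both electron screening and a departure from the classical limit. Relative to the unscreened integrand, it is of order $\omega_{\rm Pl}/T$ for $q\lesssim\kappa_e$, and of order $(\kappa_e/q)^2(q/q_T)$ for $\kappa_e\ll q\lesssim q_T$. Integration over $\dd q/q_T$ gives a relative error of order $(\kappa_e/q_T)^2\ln(q_T/\kappa_e)$, where $\kappa_e/q_T=\omega_{\rm Pl}/2T$. In the exchange term only one of the two amplitudes is enhanced at small $q$. That region has measure $q\,\dd q$, so its screening also enters at this order.

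Decomposing $F_{ei}$ into partial fractions now gives Eq.~\eqref{eq:W}, with
\begin{equation}
J(a)=\frac{9\sqrt{2\pi}}{10}\int_0^\infty\dd z\,\frac{a^2k(z)}{z^2+a^2}\,.
\label{eq:Jdef}
\end{equation}
To expand it, use the Mellin transform
\begin{equation}
\tilde k(s)=\int_0^\infty\dd z\,z^{s-1}k(z)=\frac{2^{s/2}\,\Gamma(\frac{s+1}2)}{2\sqrt\pi\,s}\left[\frac{32}{15(s+2)}+\frac25\right].
\end{equation}
The integral in Eq.~\eqref{eq:Jdef} is the sum of the residues of $\pi a^{1-s}\tilde k(s)/[2\cos(\pi s/2)]$ at $s=0,-1,-2,\dots$. This gives Eq.~\eqref{eq:J} in the form
\begin{equation}
J=\frac{33\pi\sqrt{2\pi}}{100}\,a+\left[\frac{57}{25}\ln a-\frac9{25}-\frac{57}{50}(\ln2-\gamma_E)\right]a^2-\frac{6\pi\sqrt{2\pi}}{25}\,a^3+{\cal O}(a^4\ln a)\,.
\end{equation}

\textbf{Comparison with a Yukawa potential.} For a pair potential $U$, the stress is $\mu u_xu_y-x\,\partial_yU$. If $U(q)\propto1/(q^2+\kappa^2)$, its time derivative has the Fourier amplitude
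\begin{equation}
-iU(q)\left[q_xu_y+q_yu_x+\frac{2q_xq_y\,{\bf q}\cdot{\bf u}}{q^2+\kappa^2}\right].
\end{equation}
With $Y=q^2/(q^2+\kappa^2)$, the weight $\frac{22}{15}Y$ in Eq.~\eqref{eq:dWdq} is then replaced by $Y^2[\frac25+\frac4{15}(1+Y)^2]$. For $n=1,2,3,4$, the integral $\int_0^\infty(1-Y^n)\,\dd q$ equals $\pi\kappa/2$ times $1,\frac32,\frac{15}8,\frac{35}{16}$. The coefficient $22/15$ therefore becomes
\begin{equation}
\frac23\cdot\frac32+\frac8{15}\cdot\frac{15}8+\frac4{15}\cdot\frac{35}{16}=\frac{31}{12}=\frac{155}{88}\cdot\frac{22}{15}\,.
\end{equation}

\section{Integration over the Sun}

For $\omega\gg\omega_{\rm Pl}$, the angular integral of the photoproduction rate of Ref.~\cite{GCR}, summed over electrons and ions, is
\begin{equation}
Q_\gamma=\frac{GT\kappa^2}{\pi^2}\frac{\omega^3}{e^{\omega/T}-1}\left[(1+3\beta+4\beta^2+2\beta^3)\ln\Big(1+\frac1\beta\Big)-\frac53-3\beta-2\beta^2\right],\qquad\beta=\frac{\kappa^2}{4\omega^2}\,.
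\end{equation}
The rate vanishes below $\omega_{\rm Pl}$. For the typical value $\kappa^2=46\,T^2$, its integral is $W_\gamma=10.2\,GT^7$.

Table~\ref{tab:sun} lists the inputs and the local results. The temperature, mass density $\rho$ and hydrogen mass fraction $X$ are rounded values representative of standard solar models~\cite{SSM}. The remaining mass is assigned to helium. Volume integrals use the trapezoidal rule with step $0.1R_\odot$:
\begin{equation}
P=90\,{\rm MW}\times\sum_{\rm rows}\left(\frac r{R_\odot}\right)^2\frac{W}{G\,{\rm keV}^7}\,.
\end{equation}
The sums are $0.404$, $0.218$ and $0.366$ for $ei$, $ee$ and photoproduction, which gives Eq.~\eqref{eq:lum}. With the same weights $(r/R_\odot)^2$, the sums of $TA_e$ and $TA_i$ are $5.5\times10^{-2}$ and $9.5\times10^{-4}\,{\rm keV}^6$. Those of $T\eta_e(0)$ and $T\eta_i(0)$ are $3.3\times10^3$ and $1.3\times10^5\,{\rm keV}^4$. These give the numbers in Eqs.~\eqref{eq:twostep} and~\eqref{eq:twelve}.

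\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$r/R_\odot$&$T$ [keV]&$\rho$ [g/cm$^3$]&$X$&$\nu_i$ [eV]&$\nu_e$ [eV]&$W_{ei}$&$W_{ee}$&$W_\gamma$\\\hline
0&1.35&150&0.35&0.209&9.13&86&40&82\\
0.1&1.13&88&0.55&0.157&7.48&26.5&14.0&24.0\\
0.2&0.81&35&0.69&0.101&5.36&2.88&1.64&2.41\\
0.3&0.59&12&0.70&0.057&3.36&0.227&0.129&0.254\\
0.4&0.44&3.9&0.71&0.030&1.95&0.017&0.009&0.030\\
0.5&0.34&1.3&0.71&0.016&1.09&0.001&0.001&0.004\\
0.6&0.27&0.50&0.71&0.009&0.65&--&--&0.001\\
0.7&0.20&0.21&0.73&0.006&0.45&--&--&--
\end{tabular}
\end{ruledtabular}
\caption{Solar profile, stress relaxation rates and integrated emissivities, the last in units of $G\,{\rm keV}^7=2.13\times10^{-25}\,{\rm W/cm^3}$. Dashes denote negligible entries. The static viscosities are $\eta_s(0)=R_sn_sT/\nu_s$, with $R_e\simeq1.6$ throughout, $R_i=1.28$ and $1.24$ in the first two rows, and $R_i\simeq1.2$ farther out.}
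\label{tab:sun}
\end{table}

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{140}, B516 (1965).
\bibitem{Gould} R.~J.~Gould, Astrophys. J. \textbf{288}, 789 (1985).
\bibitem{Steane1} A.~M.~Steane, Phys. Rev. D \textbf{109}, 063032 (2024), arXiv:2309.06972.
\bibitem{GCR} C.~Garc\'ia-Cely and A.~Ringwald, ``Complete Gravitational-Wave Spectrum of the Sun,'' arXiv:2407.18297.
\bibitem{recent} A.~Arza \emph{et al.}, arXiv:2603.03433; G.~Savvidy and P.~Savvidis, arXiv:2605.11278.
\bibitem{Baym} G.~Baym, S.~P.~Patil and C.~J.~Pethick, ``Damping of gravitational waves by matter,'' arXiv:1707.05192.
\bibitem{Blas} D.~Blas, S.~Gasparotto, H.~Murayama, J.~Sch\"utte-Engel and J.~Zosso, arXiv:2608.24994.
\bibitem{Steane2} A.~M.~Steane, ``Gravitational bremsstrahlung from Yukawa and nucleon collisions,'' arXiv:2403.15921.
\bibitem{Braginskii} S.~I.~Braginskii, Rev. Plasma Phys. \textbf{1}, 205 (1965).
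\bibitem{HS} S.~P.~Hirshman and D.~J.~Sigmar, Nucl. Fusion \textbf{21}, 1079 (1981).
\bibitem{GGM} D.~V.~Gal'tsov, Yu.~V.~Grats and E.~Yu.~Melkumova, Sov. Phys. J. \textbf{26}, 455 (1983); see also E.~Yu.~Melkumova, arXiv:1012.2954.
\bibitem{NCT} R.~Nifos\`i, S.~Conti and M.~P.~Tosi, arXiv:cond-mat/9807085.
\bibitem{GL} J.~Ghiglieri and M.~Laine, JCAP \textbf{07}, 022 (2015).
\bibitem{Mohsenvand} M.~Mohsenvand, ``Gravitational Camera: A Thought Experiment,'' arXiv:2612.01537.
\bibitem{Raffelt} G.~G.~Raffelt, Phys. Rev. D \textbf{33}, 897 (1986).
\bibitem{WD} R.~H.~Williams and H.~E.~DeWitt, Phys. Fluids \textbf{12}, 2326 (1969).
\bibitem{SSM} J.~N.~Bahcall, A.~M.~Serenelli and S.~Basu, Astrophys. J. \textbf{621}, L85 (2005); N.~Vinyoles \emph{et al.}, Astrophys. J. \textbf{835}, 202 (2017).
\end{thebibliography}

\end{document}
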